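\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\title{A sharp criterion for approximately fibering over an aspherical manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NWh}{NWh}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
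\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tH}{\widehat H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $B$ be a closed aspherical topological manifold whose fundamental group satisfies the Farrell-Jones Conjecture. Farrell, L\"uck and Steimle gave conditions on $B$ under which the tight torsion is the only obstruction to deforming a map $M\to B$ with homotopy finite fiber into a Manifold Approximate Fibration. We show that, for $\dim M\neq4$, it is the only obstruction precisely when no element $g\neq1$ of $\pi_1(B)$ is conjugate to $g^{-2^k}$ for some $k\ge0$. For all other such $B$ we give a complete sequence of further obstructions. Neither a PL structure nor a curvature condition is needed.
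\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The Naive Conjecture}

A map to a compact metric space is an \emph{approximate fibration} if homotopy lifting problems for it can be solved up to any prescribed error in the base. If source and target are closed manifolds, it is a \emph{Manifold Approximate Fibration} (MAF). We study which maps to an aspherical manifold are homotopic to a MAF, under the following \emph{standing assumptions}:
\begin{enumerate}[(i)]
\item $B$ is a closed connected aspherical topological manifold, and $\pi=\pi_1(B)$ satisfies FJC, that is, the Farrell-Jones Conjecture in $K$- and $L$-theory with coefficients in additive categories;
\item $M$ is a closed connected topological manifold of dimension $n$, with fundamental group $\Gamma$ and orientation character $w$;
\item $p\colon M\to B$ is $\pi_1$-surjective, and its homotopy fiber is homotopy finite.
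\end{enumerate}
We put $p_i=p\times\id\colon M\times T^i\to B\times T^i$.

Farrell, L\"uck and Steimle~\cite{FLS} factor $p$, up to homotopy, as a homotopy equivalence to a compact ENR followed by an approximate fibration. The Whitehead torsion of the first map gives the \emph{tight torsion} $N\tau(p)$. It lies in the cokernel $\NWh(p)$ of the assembly map $H_1^\pi(\widetilde B;\mathbf{Wh}(p))\to\Wh(\Gamma)$, and it vanishes if $p$ is homotopic to a MAF. We say that \emph{the Naive Conjecture holds over $B$} if, conversely, every $p$ with $n\ne4$ and $N\tau(p)=0$ is homotopic to a MAF.

The main theorem of~\cite{FLS}, Theorem~0.9, says that it holds if $B$ is PL and the cyclic subgroups of $\pi$ are orientable. Orientability forbids every conjugacy between a non-trivial element and a negative power of it. They also show that the conjecture fails over the product of the Klein bottle and a circle \cite[Theorem~11.1]{FLS}.

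\subsection{A special case}

\begin{theorem}[CAT(0)-groups]\label{thm:cat0}
If $\pi$ is a CAT(0)-group, then the Naive Conjecture holds over $B$ if and only if $\pi$ does not contain the Klein bottle group. It holds over a closed flat manifold if and only if the holonomy group has odd order.
\end{theorem}

For PL bases the sufficiency of the Klein bottle condition is \cite[Theorem~0.5]{FLS}.

\subsection{The main results}

\begin{definition}[Dyadically orientable]
A torsionfree group is \emph{dyadically orientable} if there are no $g\neq1$ and $k\ge0$ such that $g$ is conjugate to $g^{-2^k}$.
\end{definition}

\begin{theorem}[The range of the Naive Conjecture]\label{thm:sharp}
Let $B$ be a closed aspherical topological manifold such that $\pi_1(B)$ satisfies FJC. Then the Naive Conjecture holds over $B$ if and only if $\pi_1(B)$ is dyadically orientable. If it fails, there are counterexamples in all sufficiently large dimensions.
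\end{theorem}

Neither orientability nor the Klein bottle condition is the right criterion in general. In Section~\ref{sec:examples} we construct two aspherical $4$-manifolds whose groups violate the first and satisfy the second. The conjecture holds over one of them and fails over the other.

Our second result covers every base satisfying FJC. For an abelian group $A$ with involution put $\tH^n(A)=\{x\mid x=(-1)^n\bar x\}/\{x+(-1)^n\bar x\}$. The Rothenberg homomorphism, followed by the projection $\Wh(\Gamma)\to\NWh(p)$, defines
\[
\cK(p)=\cok\bigl(L^h_{n+2}(\Z\Gamma,w)\to\tH^n(\NWh(p))\bigr).
\]

\begin{theorem}[Complete obstructions]\label{thm:complete}
Under the standing assumptions let $n\ge5$ and $N\tau(p)=0$. Then there are an integer $s$ and obstructions
\[
\kappa_i\in\cK(p_i),\qquad i=s,s-1,\dots,0,
\]
such that $\kappa_s$ is defined, and $\kappa_{i-1}$ is defined once $\kappa_i=0$. Each $\kappa_i$ depends only on the homotopy class of $p$, and vanishes if and only if $p_i$ is homotopic to a MAF. In particular $p$ is homotopic to a MAF if and only if all of them vanish.
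\end{theorem}

\subsection{Earlier work}

Weinberger \cite[14.4.4]{Weinberger} predicted that the obstructions to approximate fibering are of Nil type. Theorem~0.6 of~\cite{FLS} gives a sequence of obstructions when $B$ is smooth and non-positively curved. Its proof uses the MAF Rigidity Conjecture of Hughes-Taylor-Williams. We replace that input by controlled $L$-theory. The obstructions of~\cite{FLS} are placed in the Tate groups themselves; see Remark~\ref{rem:quotient} for the reason why we pass to a quotient.

The strategy of stabilizing with tori and then removing one circle at a time is that of~\cite{FLS}. The splitting of the Nil-terms off $K_*(\Z\Gamma)$ is due to Bartels~\cite{Bartels} and L\"uck-Steimle~\cite{LS1}, who also prove the vanishing of Tate cohomology in the orientable case. Our improvement rests on a difference between the primes. After localizing at $2$, the Verschiebung operators of odd degree can be split off by Burnside ring idempotents; compare~\cite{HL}. The Verschiebung of degree $2$, in contrast, can have fixed vectors. A related phenomenon for $p$-adic group rings appears in~\cite{CPT}. We detect our fixed vectors by the method of Alperin-Dennis-Oliver-Stein~\cite{ADOS}.

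We do not treat $\dim M=4$, and we do not prove the MAF Rigidity Conjecture.

\section{Organization of the proofs}\label{sec:org}

We state five results here and deduce the theorems of the introduction from them.

\subsection{The geometric ingredients}

An \emph{$h$-cobordism from $p$ to a MAF} is an $h$-cobordism $(W;M,N)$ with an extension of $p$ to $W$ which restricts to a MAF on $N$. Let $x(W)\in\NWh(p)$ be the class of $\tau(W,M)$. The duality formula gives
\[
N\tau(p)=\pm\bigl(x(W)-(-1)^n\overline{x(W)}\bigr).
\]
For PL bases the next two theorems are in \cite[Sections~5 and~6]{FLS}. We extend them in Section~\ref{sec:top}.

\begin{theorem}[Stabilization Theorem]\label{thm:stab}
For some $s\geq 1$ the map $p_s$ is homotopic to a MAF.
\end{theorem}

\begin{theorem}[Splitting Theorem]\label{thm:split}
Let $n\ge5$.
\begin{enumerate}[(i)]
\item If $p_1$ is homotopic to a MAF, there is an $h$-cobordism from $p$ to a MAF.
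\item If there is such an $h$-cobordism $W$ with $x(W)=z+(-1)^n\bar z$ for some $z\in\NWh(p)$, then $p$ is homotopic to a MAF.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cobordism Theorem]\label{thm:cob}
Let $n\geq5$. If $p$ is a MAF and $W$ is an $h$-cobordism from $p$ to a MAF, then $x(W)$ represents zero in $\cK(p)$.
\end{theorem}

\subsection{The algebraic ingredients}

Let $\Gamma\to\pi$ be an epimorphism with kernel $\Gamma_0$, where $\pi$ is torsionfree and satisfies FJC, and let $w\colon\Gamma\to\{\pm1\}$ be a character. For $C\subseteq\pi$ let $\bK(\pi/C)$ be the non-connective $K$-theory of the integral group ring of the preimage of $C$. Put
\[
\cN_j=\cok\bigl(H_j^\pi(E\pi;\bK)\to K_j(\Z\Gamma)\bigr),\qquad
\cK_n=\cok\bigl(L^h_{n+2}(\Z\Gamma,w)\to\tH^n(\cN_1)\bigr).
\]
In the geometric situation $\NWh(p)=\cN_1$ by \cite[Remark~3.7]{FLS}, and so $\cK(p)=\cK_n$.

\begin{theorem}[Vanishing Theorem]\label{thm:van}
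If $\pi$ is dyadically orientable, then $\tH^*(\cN_j)=0$ for all $j\le1$.
\end{theorem}

\begin{theorem}[Non-vanishing Theorem]\label{thm:nonvan}
If $\pi$ is not dyadically orientable, then for each $n$ there is a finitely presented group $S$ such that $\cK_n\neq0$ for $\Gamma=\pi\times S$ and $w=1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:complete}}

The base $B\times T^i$ again satisfies FJC, and $N\tau(p_i)=0$ for $i\geq 1$ because $\chi(T^i)=0$. By Theorem~\ref{thm:stab} it therefore suffices to assume that $p_1$ is homotopic to a MAF, and to define $\kappa_0$ so that it vanishes exactly when $p$ is.

Choose $W$ as in Theorem~\ref{thm:split}~(i). Since $N\tau(p)=0$, the element $x(W)$ defines a Tate class. Let $\kappa_0$ be its image in $\cK(p)$. If $W'$ is another choice, then $W\cup_MW'$ is an $h$-cobordism between two MAFs, with torsion $(-1)^n\overline{x(W)}+x(W')$. By Theorem~\ref{thm:cob}, $W$ and $W'$ give the same element of $\cK(p)$. If $p$ is homotopic to a MAF, we may take $W=M\times I$, so $\kappa_0=0$.

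Conversely, suppose that the Tate class of $x(W)$ is the image of $\theta\in L^h_{n+2}(\Z\Gamma,w)$. Wall realization on $M\times I$ gives a homotopy equivalence $W_\theta\to M\times I$ which is a homeomorphism on the boundary and whose torsion represents the image of $\theta$. Then $W_\theta\cup W$ is an $h$-cobordism from $p$ to a MAF with trivial Tate class, and Theorem~\ref{thm:split}~(ii) applies.\qed

\begin{remark}\label{rem:quotient}
Replacing $W$ by $W_\theta\cup W$ changes the Tate class of $x(W)$ by the image of $\theta$. This image can be non-zero already over the Klein bottle, by \cite[Section~11]{FLS}. So $\cK(p)$ is the largest quotient of the Tate group in which the class is independent of $W$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\pi$ be dyadically orientable. For $n\le3$ see \cite[Section~1.2 and Theorem~10.1]{FLS}. Let $n\ge5$. The groups $\pi\times\Z^i$ are dyadically orientable, so all $\cK(p_i)$ vanish by Theorem~\ref{thm:van}. Now apply Theorem~\ref{thm:complete}.

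Suppose that $\pi$ is not dyadically orientable. For large $n$, the manifold $B$ has a normal disc bundle $D$ in $\R^{n-3}$ whose total space is a PL submanifold \cite[Essay~III, \S4]{KS}. Let $S$ be as in Theorem~\ref{thm:nonvan}, and let $F$ be a closed oriented smooth $4$-manifold with $\pi_1(F)=S$. Then $E=\partial D\times F$ is an oriented PL $n$-manifold with fundamental group $\pi\times S$, and $q\colon E\to B$ is a fiber bundle. Choose an $h$-cobordism $(W;E,M)$ whose torsion represents a non-zero element of $\cK(q)$. Extend $q$ over $W$, and let $p$ be the restriction to $M$. The standing assumptions hold, and $N\tau(p)=0$ by the duality formula. By Theorem~\ref{thm:cob}, $p$ is not homotopic to a MAF.\qed

\subsection{Proof of Theorem~\ref{thm:cat0}}

CAT(0)-groups satisfy FJC. Translation lengths show that a relation $hgh^{-1}=g^{-2^k}$ with $g\neq 1$ forces $k=0$. Then $\langle g,h\rangle$ is a non-abelian torsionfree quotient of the Klein bottle group, and so is isomorphic to it. In the flat case such an $h$ inverts a non-trivial translation, so its holonomy has even order. Conversely, a holonomy element of order two inverts some non-zero lattice vector.\qed

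\section{Nil-terms and ordered sets}\label{sec:nil}

We need the splitting of~\cite{Bartels,LS1} as a statement about diagrams of spectra, and give a construction suited to this purpose. Diagrams are understood in the sense of $\infty$-categories.

Let $\cC$ be the category of transitive $\pi$-sets with infinite cyclic stabilizers. An \emph{orientation} of $X\in\cC$ is an equivariant choice of generators $o(x)$ of the stabilizers. Each $X$ has two of them. Let $\cC^+$ be the category of oriented objects and those maps $f$ for which $o(x)=o(f(x))^d$ with $d\ge1$. We call $d$ the \emph{degree}. The forgetful functor $\cC^+\to\cC$ is a twofold covering.

\begin{proposition}\label{prop:N}
There are a functor $\bN$ from $\cC^+$ to spectra and a natural map $\beta\colon\bN(X,o)\to\bK(X)$ with the following properties.
\begin{enumerate}[(i)]
\item At $(\pi/\langle g\rangle,g)$, the map $\beta$ is the inclusion of the Nil-term of the twisted polynomial ring $\Z\Gamma_0[t]$, where $t\in\Gamma$ is a lift of $g$.
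\item Duality gives a natural equivalence $\bN(X,o)\simeq\bN(X,o^{-1})$, and the map $\hocolim_{\cC^+}\bN\to\bK(\Z\Gamma)$ is $\Z/2$-equivariant.
\item This map and the assembly map give an equivalence
\[
\bH^\pi(E\pi;\bK)\vee\hocolim_{\cC^+}\bN\xrightarrow{\ \simeq\ }\bK(\Z\Gamma).
\]
\end{enumerate}
In particular $\cN_j=\pi_j\hocolim_{\cC^+}\bN$ is a summand of $K_j(\Z\Gamma)$ which is invariant under the involution.
\end{proposition}

\begin{proof}
For a $\pi$-poset $L$, let $\cA(L)$ be the additive hull of the linear category with object set $L$ in which $\Hom(x,y)$ is free on $\{\gamma\in\Gamma\mid\gamma x\le y\}$. Let $\bK(L)$ be its $K$-theory. For a $\pi$-set with the trivial order this agrees with the earlier notation. The rule $\gamma\mapsto w(\gamma)\gamma^{-1}$ identifies $\cA(L)^{op}$ with $\cA(L^{op})$.

Let $\cE$ be the category of free $\pi$-posets $L$ whose components are order isomorphic to $\Z$ and whose set of components $\pi_0L$ lies in $\cC$. Morphisms are strictly increasing $\pi$-maps. Orient $\pi_0L$ by the generators which move points down. Let $L^\delta$ be $L$ with the trivial order. Sending $\gamma\colon x\to y$ to zero whenever $\gamma x<y$ defines a natural functor $\cA(L)\to\cA(L^\delta)$. Let $\bN(L)$ be the fiber of $\bK(L)\to\bK(L^\delta)$, and let $\beta$ be the composite $\bN(L)\to\bK(L)\to\bK(\pi_0L)$. We show that $\bN$ and $\beta$ descend along $\pi_0\colon\cE\to\cC^+$.

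\emph{The fibers are contractible.} They are equivalent to the category $J$ of ordered sets isomorphic to $\Z$, equipped with a translation $T>\id$, and strictly increasing equivariant maps. Define $\iota\colon\Delta_{\rm inj}\to J$ by $\iota[k]=\Z\times[k]$, ordered lexicographically. The comma category $\iota/L$ is the poset of chains $x_0<\dots<x_k<Tx_0$. If $L/T$ has at least two elements, this is the face poset of a string of simplices, each glued to the next along a non-empty face, and so it is contractible. Since $\hocolim_L|\iota/L|\simeq|\Delta_{\rm inj}|\simeq*$, the inclusion of the full subcategory $J_2$ of such $L$ into $J$ is nullhomotopic. The identity of $J$ maps naturally to the functor $L\mapsto L\times[1]$, which has values in $J_2$. Hence $J$ is contractible.

\emph{The functor $\bN$ inverts morphisms in the fibers.} It suffices to treat an inclusion $L\subset L'=L\sqcup\pi y$. Let $x\in L$ be the predecessor of $y$, and let $Q$ be the cone of $1\colon x\to y$ among bounded complexes over $\cA(L')$. Then $\Hom(z,Q)$ is acyclic for $z\in L$, and $\Hom(Q,Q)\simeq\Hom(y,Q)\simeq\Z\Gamma_0$. So $\cA(L)$ and $Q$ generate a semiorthogonal decomposition. By additivity the cofiber of $\bK(L)\to\bK(L')$ is $\bK(\Z\Gamma_0)$. As $Q$ maps to $y\oplus x[1]$ over $\cA(L'^\delta)$, this cofiber maps by an equivalence to the cofiber of $\bK(L^\delta)\to\bK(L'^\delta)$.

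Pullback of posets makes $\cE\to\cC^+$ a cartesian fibration. A cartesian fibration with contractible fibers is a localization at the morphisms in the fibers. So $\bN$ and $\beta$ descend.

If $L$ is a single orbit, then $\cA(L)$ is the category of free modules over the twisted polynomial ring. This gives (i). The whole construction is equivariant for $L\mapsto L^{op}$ and duality, which gives (ii).

For (iii), let $\bN'(X)$ be the cofiber of $\bH^\pi(X\times E\pi;\bK)\to\bK(X)$. It vanishes on the free orbit. By FJC the cofiber of the assembly map is therefore $\hocolim_{\cC}\bN'$. The twisted Bass-Heller-Swan Theorem~\cite{LS2} says that $\beta$ induces an equivalence
\[
\bN(X,o)\vee\bN(X,o^{-1})\xrightarrow{\ \simeq\ }\bN'(X).
\]
Thus $\bN'$ is the left Kan extension of $\bN$ to $\cC$, and the two homotopy colimits agree.
\end{proof}

The last equivalence also gives a natural retraction $\bK(X)\to\bN(X,o)$ of $\beta$.

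\section{Proof of the Vanishing Theorem~\ref{thm:van}}

Replace $\bN$ by its $2$-localization, truncated to degrees $\le1$. This does not affect $\tH^*(\cN_j)$ for $j\le1$. Fix a finite set $\Sigma$ of odd primes.

For $Y\in\cC^+$ let $Y_d\to Y$ be a morphism of degree $d$. It is unique up to isomorphism and has deck group $\Z/d$. Put $N(Y)=\pi_i\bN(Y)$ for some $i\le1$. Induction and restriction give the Verschiebung $V_d\colon N(Y_d)\to N(Y)$ and the Frobenius $F_d\colon N(Y)\to N(Y_d)$. They satisfy the double coset formula and commute with duality.

Each element is killed by $F_d$ for all large $d$; this goes back to Farrell~\cite{Farrell}. Indeed, a class in the twisted group $NK_1$ is represented by $1-\nu$, with $\nu$ a nilpotent matrix homogeneous of degree one in $t$, and its restriction is represented by $1-\nu^d$. For $i\le0$ the Nil-group is a natural summand of $NK_1$ for $\Gamma\times\Z^{1-i}$.

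For odd $d$ put $\theta_d=d^{-1}V_dF_d$. These are commuting idempotents, and $\theta_d\theta_{d'}=\theta_{{\rm lcm}(d,d')}$. Let $e=\prod_{\ell\in\Sigma}(1-\theta_\ell)$.

\begin{lemma}\label{lem:weights}
Let $d$ run through the positive integers with all prime factors in $\Sigma$. The maps $V_d$ induce an isomorphism
\[
\bigoplus_d\bigl(eN(Y_d)\bigr)_{\Z/d}\xrightarrow{\ \cong\ }N(Y).
\]
\end{lemma}

\begin{proof}
On each element, $1=\sum_{a\ge0}(\theta_{\ell^a}-\theta_{\ell^{a+1}})$ is a finite sum. Multiplying these identities for $\ell\in\Sigma$, we see that $N(Y)$ is the direct sum of the images of the orthogonal idempotents $e_d=\theta_d\prod_{\ell\in\Sigma}(1-\theta_{d\ell})$. The composite $F_dV_d$ is the norm of the deck group. As $d$ is invertible, $V_d$ maps $N(Y_d)_{\Z/d}$ isomorphically onto $\theta_dN(Y)$. Finally $\theta_{d\ell}V_d=V_d\theta_\ell$, so $e_dV_d=V_de$.
\end{proof}

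We now lift this decomposition to spectra. Let $\cC^+_\Sigma\subset\cC^+$ consist of all objects and those morphisms whose degree has prime factors only in $\Sigma\cup\{2\}$. Put $r=\prod_{\ell\in\Sigma}\ell$. Let $\cQ$ be the category whose objects are morphisms $\widetilde X\to X$ of degree $r$ in $\cC^+$. Its morphisms are the commutative squares in which the two new arrows have degree a power of $2$. These squares are pullbacks, since $r$ is odd. Define $v\colon\cQ\to\cC^+_\Sigma$ by $v(\widetilde X\to X)=X$.

For $\ell\in\Sigma$ let $X_\ell$ be the quotient of $\widetilde X$ of degree $\ell$ over $X$. Consider the endofunctor of $\cA(X)$ which replaces $x$ by one copy of $x$ for each point of $X_\ell$ above $x$, the copies being permuted by $\Gamma$. It is natural on $\cQ$ and induces $V_\ell F_\ell$. Using $\beta$ and its retraction, we obtain a natural endomorphism $e$ of $v^*\bN$ which induces the idempotent $e$ above. Let $\bP$ be the fiber of the map from $v^*\bN$ to the telescope of $1-e$. Then
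\[
\bP\to v^*\bN\quad\text{induces the inclusion}\quad eN(X)\subseteq N(X).\tag{$*$}
\]

Call $g,h\in\pi\setminus\{1\}$ equivalent if $g^{2^a}$ is conjugate to $h^{2^b}$ for some $a,b\geq 0$. Dyadic orientability says exactly that $g$ is never equivalent to $g^{-1}$. The class of $o(x)$ is constant on each component of $\cQ$. Hence $\cQ=\cQ'\sqcup\cQ''$, where reversal of orientations interchanges the two parts. We keep $\bP\to v^*\bN$ on $\cQ'$, and redefine it on $\cQ''$ by transport along duality. Property $(*)$ still holds.

\begin{lemma}\label{lem:kan}
The adjoint map $v_!\bP\to\bN$ from the left Kan extension is an equivalence on $\cC^+_\Sigma$.
\end{lemma}

\begin{proof}
The value of $v_!\bP$ at $Y$ is a homotopy colimit over the category of diagrams $\widetilde X\to X\to Y$. If $X\to Y$ has degree $2^ad$ with $d$ odd, pass to the quotients of $\widetilde X$ and $X$ of degrees $dr$ and $d$ over $Y$. This is left adjoint to the inclusion of the full subcategory where $a=0$, so that subcategory is cofinal. It is a groupoid with one component for each $d$, with automorphism group $\Z/dr$. This group has odd order and acts on $Y_d$ through $\Z/d$. Hence $\pi_i(v_!\bP(Y))=\bigoplus_d(eN(Y_d))_{\Z/d}$, and Lemma~\ref{lem:weights} applies.
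\end{proof}

It follows that
\[
\hocolim_{\cC^+_\Sigma}\bN\simeq\hocolim_{\cQ'}\bP\vee\hocolim_{\cQ''}\bP,
\]
and the involution interchanges the summands. So the homotopy groups of the left side have no Tate cohomology. The category $\cC^+$ is the directed union of the $\cC^+_\Sigma$, and Tate cohomology commutes with directed colimits. By Proposition~\ref{prop:N}, Theorem~\ref{thm:van} follows.\qed

\section{Proof of Theorems~\ref{thm:stab} and~\ref{thm:split} for a topological base}\label{sec:top}

Let $D\to B$ be a normal disc bundle with PL total space. Apply \cite[Theorem~4.1]{FLS} to $M\to B\subset D$ and project to $B$. This factors $p$ through an approximate fibration $E'\to B$ with $E'$ a compact ENR. Quinn's controlled torsion and his End and Thin $h$-Cobordism Theorems~\cite{QuinnII} allow $B$ as control space without a triangulation. His homology groups may be computed over $D$. So $N\tau(p)$ is well defined, by the argument of \cite[Section~4]{FLS}.

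We use three facts about approximate fibrations over a fixed closed manifold.
\begin{enumerate}[(A)]
\item A homotopy equivalence between approximate fibrations which almost commutes with the projections is an $\eps$-equivalence. Here $\eps$ tends to zero with the error \cite[proof of Lemma~4.7]{FLS}.
\item An ANR over the base which is $\eps$-equivalent to an approximate fibration is a $\delta$-fibration, where $\delta\to0$ as $\eps\to0$ \cite[Lemma~4.8]{FLS}.
\item For each $m\ge5$ there is $\delta>0$ such that every $\delta$-fibration from a closed $m$-manifold is homotopic to a MAF~\cite{Chapman}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:stab}}

The proof in~\cite{FLS} does surgery over the simplices of $B$. We use small pieces which need not be contractible.

Let $E\to B$ be the fibration associated to $p$, and let $f\colon M\to E$ be the canonical equivalence. The fiber is a Poincar\'e complex~\cite{Gottlieb}. Cross $M$ and $E$ with $T^5$, regarded as part of the fiber, so that all blocks below have dimension at least five. We keep the notation $M$, $E$, $f$, $n$.

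A \emph{cut system} $\cD$ is a finite family of mutually transverse, locally flat, separating hypersurfaces $Y_a^0\subset B$ with closed sides $Y_a^\pm$. Its pieces $B_c=\bigcap_aY_a^{c_a}$, where $c_a\in\{-,0,+\}$, are manifolds with corners. They form a diagram with homotopy colimit $B$. By topological transversality~\cite{KS,FQ} we can make the pieces arbitrarily small by adding hypersurfaces.

Write $E_A$ for the part of $E$ over $A$. Blocked surgery (see \cite{QuinnGeom}, \cite[Chapters~3 and~9]{Wall} and \cite[Section~5.1]{FLS}) assigns to $f$ an element
\[
\rho(\cD)\in\pi_{n+1}\,{\rm cofiber}\bigl(\hocolim_c\bL^h(E_{B_c})\to\bL^h(E)\bigr).
\]
It consists of the surgery problems over the pieces, together with the given solution $f$ of their union. It is compatible with refinement and with products by tori. If it vanishes, then $f$ is $h$-cobordant to a map which is a homotopy equivalence over every piece.

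For a space $A$ over $B$, let $\bR(A)$ be the cofiber of the assembly map from the homology of $A$, with coefficients in $\bL^h$ of the fibers, to $\bL^h(E_A)$. It vanishes if $A$ is empty or contractible. By excision, the cofiber displayed above is also the cofiber of $\hocolim_c\bR(B_c)\to\bR(B)$.

Choose successive refinements $\cD_1,\cD_2,\dots$ with mesh tending to zero, such that each piece of $\cD_{i+1}$ is nullhomotopic in the corresponding piece of $\cD_i$. The induced map of homotopy colimits of $\bR$ is then zero on the $E^1$-term of the Bousfield-Kan spectral sequence. So it lowers the skeletal filtration, which has length at most $\dim B$. Hence the tower $\pi_*\hocolim_c\bR(B_c)$ is pro-zero, and all $\rho(\cD_i)$ come from a single element $\rho\in\pi_{n+1}\bR(B)$.

By FJC the version of $\bR(B)$ with decoration $\langle-\infty\rangle$ is contractible \cite[Section~5.1]{FLS}. So $\rho$ dies at some finite decoration, and hence after crossing with some torus. One more circle turns $h$-cobordisms into products. Return now to the original $M$. We have found an $s$, independent of $\eps$, such that $M\times T^s\to E'\times T^s$ is homotopic to an $\eps$-equivalence over $B$ for every $\eps>0$.

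It remains to gain control over $T^s$, as in \cite[Section~5.2]{FLS}. By compactness the tracks of the homotopies have bounded diameter when lifted to $\R^s$. Lift all maps along the covering $z\mapsto z^d$ of $T^s$. For large $d$ we get a $2\eps$-equivalence over $B\times T^s$. The resulting map $M\times T^s\to B\times T^s$ agrees with $p_s$ on fundamental groups, so it is homotopic to $p_s$. Now (B) and (C) finish the proof.\qed

\subsection{Proof of Theorem~\ref{thm:split}}

This is the argument of \cite[Section~6]{FLS}, which we recall. A MAF homotopic to $p_1$ unwraps to an approximate fibration $M\times\R\to B\times\R$, whose positive end is tame over $B$. Quinn's end obstruction assembles to Siebenmann's obstruction for $M\times\R$, which is zero. The assembly map for Whitehead groups is injective in degrees $\leq 1$, by Proposition~\ref{prop:N} and the diagram chase in the proof of \cite[Theorem~3.12]{FLS}. So the end has a completion over $B$. Its boundary is a MAF, $h$-cobordant to $M\times0$. This proves (i).

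For (ii), attach the double of a suitable $h$-cobordism to the end $M$ of $W$, to arrange $x(W)=0$. Then $\tau(W,M)$ lies in the image of the assembly map. By the Thin $h$-Cobordism Theorem we can cancel it by attaching an arbitrarily thin $h$-cobordism to the other end. The new end is homeomorphic to $M$ by the $s$-Cobordism Theorem, and its map to $B$ is homotopic to a MAF by (B) and (C).\qed

\section{Proof of the Cobordism Theorem~\ref{thm:cob}}\label{sec:cob}

\subsection{The obstruction category}

Give the universal covering $\widetilde D$ a $\pi$-invariant path metric. An object of $\cO$ is a free abelian group on a free $\Gamma$-set, together with an equivariant position map from this basis to $\widetilde D\times[0,\infty)$. We require that only finitely many orbits lie over each $[0,T]$. Morphisms are the $\Z\Gamma$-maps of bounded propagation whose propagation in $\widetilde D$ tends to zero at infinity. The $w$-twisted transpose is an involution on $\cO$. Objects with finitely many orbits form a copy of the category of finitely generated free $\Z\Gamma$-modules.

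This is the obstruction category of \cite[Section~3]{BLR} and \cite[Sections~4 and~5]{BL} for the space $E\pi=\widetilde D$. Its $K$-theory and its $L^{\langle-\infty\rangle}$-theory are the cofibers of the corresponding assembly maps. By Proposition~\ref{prop:N} and the $L$-theoretic FJC (see \cite[Section~5.1]{FLS}),
\[
K_j(\cO)=\cN_j,\qquad L_*^{\langle-\infty\rangle}(\cO)=0.
\]
The same definitions apply to any $\Gamma$ as in Section~\ref{sec:org}, with $\widetilde D$ replaced by a model for $E\pi$ and cocompact supports.

Call a morphism \emph{diagonal} if it has propagation zero. Summing the upward translates of an object gives an Eilenberg swindle for diagonal morphisms. So objects of $\cO$ are zero in $K_0$, and diagonal automorphisms are zero in $K_1$. Moreover, any two objects are stably isomorphic by a map preserving bases.

An automorphism $\sigma$ which permutes the basis is also zero in $K_1(\cO)$. To see this, join each basis element to its image by a shortest path, equivariantly. Cut the paths into $2^k$ equal parts, with a new basis element at each cut point. Let $\sigma_k$ move every element one step forward, and translate it upward by $k$. Then $\bigoplus_{k\ge0}\sigma_k$ is an automorphism in $\cO$. Up to conjugation, $\bigoplus_{k\ge1}\sigma_k$ is its stabilization composed with the flip of two isomorphic summands. The flip has the class of the diagonal map $-1$. Hence $[\sigma]=0$.

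Thus every contractible complex in $\cO$ has a well-defined torsion in $\cN_1$. Call a complex \emph{elementary} if it has a finite based filtration whose quotients, after a change of positions allowed in $\cO$, have diagonal differentials and diagonal contractions. Elementary complexes are contractible and have torsion zero.

The Rothenberg map $L^h_m(\cO)\to\tH^m(\cN_1)$ takes a quadratic Poincar\'e complex to the torsion of its duality map. It is compatible with the Rothenberg map of $\Z\Gamma$.

\begin{lemma}\label{lem:onto}
The map $L^h_m(\Z\Gamma,w)\to L^h_m(\cO)$ is surjective.
\end{lemma}

\begin{proof}
For an additive category with involution, let $\bK^h$ be the connective $K$-theory, formed without idempotent completion. The Weiss-Williams map from $L$-theory to the Tate construction on $K$-theory exists for each decoration. On the relative term of two consecutive decorations it induces the Rothenberg isomorphism; see~\cite{WW}, and~\cite{Nine} for a general treatment. This gives a natural fiber sequence
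\[
\bL^h\to\bL^{\langle-\infty\rangle}\to\bT:=\colim_k\bigl(\tau_{\ge-k}\bK/\bK^h\bigr)^{t\Z/2}.
\]
For $\cO$ the middle term vanishes and $\bK^h=\tau_{\ge1}\bK$. So $L^h_m(\cO)=\pi_{m+1}\bT(\cO)$. By Proposition~\ref{prop:N}, the map $\bK(\Z\Gamma)\to\bK(\cO)$ has a $\Z/2$-equivariant section. Hence $\bT(\Z\Gamma)\to\bT(\cO)$ has a section. The claim follows by naturality of the boundary map.
\end{proof}

It therefore suffices to construct an $(n+2)$-dimensional quadratic Poincar\'e complex in $\cO$ with torsion $\pm x(W)$.

\subsection{A normal map}

Let $\bar p\colon W\to B$ be the given extension of $p$, and let $r_0\colon W\to M$ be a deformation retraction. Lift the homotopy $pr_0\simeq\bar p$ approximately. Then lift a short homotopy from the result to $\bar p$ with a smaller error, and so on. This gives a homotopy $r_t$, $t\in[0,\infty)$, such that $pr_t\to\bar p$ uniformly. Choose $h\colon W\to I$ with $h^{-1}(0)=M$ and $h^{-1}(1)=N$, and define
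\[
\Phi\colon V=W\times[0,\infty)\to X=M\times I\times[0,\infty),\qquad(y,t)\mapsto(r_t(y),h(y),t).
\]
This is a proper homotopy equivalence of manifolds with corners, and hence a degree one normal map. We control $X$ over $B\times[0,\infty)$ by $p$, and $V$ by $\Phi$.

Call a locally finite decomposition of such a manifold into compact manifolds with corners \emph{fine} if it has the following properties. The $\Gamma$-covering is trivial over each piece, the pieces have bounded diameter in $B\times[0,\infty)$, and their diameters in $B$ tend to zero at infinity. Replace the chain complex of each piece, relative to its boundary, by an equivalent finite $\Z$-complex placed at a point of the piece. Gluing gives a complex in $\cO$. For a refinement, the comparison map is an equivalence over each coarse piece, so its cone is elementary. For a compact manifold we obtain the usual simple homotopy type, by the sum formula.

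First choose fine decompositions of $V$ and $X$ of product type. On the slab over $[i,i+1]$ their pieces are $P\times[i,i+1]$ and their ends, where $P$ runs through the pieces of a cut system which is refined as $i$ grows.

Next triangulate a normal disc bundle of $X$ by a complex $K$ with mesh tending to zero at infinity. Make $X\to K$ transverse to the dual cells, which gives pieces $X(\sigma)$. Then make $\Phi$ transverse to the $X(\sigma)$, which gives pieces $V(\sigma)$. We do both on every product piece, by perturbations which tend to zero at infinity, and keep $\Phi$ compatible with boundaries, slabs and the slices $t=i$. The new decompositions then have common refinements with those of product type. In the PL case, which is all that Theorem~\ref{thm:sharp} requires here, one can simply triangulate $X$ and take a simplicial approximation of $\Phi$.

Ranicki's construction (\cite[Example~9.14, \S\S16--18 and Appendix~C]{RanickiL}; see also~\cite{KMM}) combines the quadratic kernels of the normal maps $V(\sigma)\to X(\sigma)$ into a quadratic pair over $(\Z,K)$. This pair is Poincar\'e over each $\sigma$, and its complexes are equivalent over each $\sigma$ to the desuspended mapping cones. Assemble it over the $\Gamma$-covering. We obtain an $(n+2)$-dimensional quadratic pair $\partial C\to C$ in $\cO$. The local equivalences have elementary cones, and so does the comparison between the assembly of a dual and the dual of an assembly. Thus the pair is Poincar\'e with torsion zero, and $\partial C$ is simply equivalent to the desuspended cone of $\partial\Phi\colon\partial V\to\partial X$.

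\subsection{The torsion of the boundary}

We have $\partial V=W\times0\cup\partial W\times[0,\infty)$. Cut all pieces along the slices. The cone of $\partial\Phi$ contains the cone over $W\times0$, which is contractible with torsion $-x(W)$. Let $G$ be the quotient complex. We claim that $G$ is contractible with torsion zero.

Let $G_1$ be the sum of the cones over the slices $\partial W\times i$ for $i\geq 1$. On both components of $\partial W$ the map $r_i$ is a homotopy equivalence between MAFs, and it commutes with the projections up to an error tending to zero. By (A), $G_1$ is contractible in $\cO$. This is where the hypothesis on the two ends of $W$ is essential.

Let $G_2$ be the sum of the cones over the slabs $\partial W\times[i,i+1]$, relative to both ends. Let $G'$ be the corresponding sum relative to the lower ends only. There are based exact sequences
\[
0\to G_1\to G\to G_2\to0,\qquad 0\to G_1\to G'\to G_2\to0.
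\]
Now $G'$ is the cone of a map between two complexes of the form $\bigoplus_iC(Y\times[i,i+1],Y\times i)$. Computed with the decompositions of product type, both are elementary. By passing through the common refinements we see that $G'$ is contractible with torsion zero. Hence $G_2$ and $G$ are contractible, and
\[
\tau(G)=\tau(G_1)+\tau(G_2)=\tau(G')=0.
\]

So $\partial C$ is contractible with torsion $\pm x(W)$. Then $C\simeq C/\partial C$ is a quadratic Poincar\'e complex in $\cO$ whose duality map has torsion $\pm x(W)$. With Lemma~\ref{lem:onto}, this proves Theorem~\ref{thm:cob}.\qed

\section{Proof of the Non-vanishing Theorem~\ref{thm:nonvan}}

Let $g\neq1$ be conjugate to $g^{-2^k}$. We write $\cN_j(S)$ and $\cO(S)$ for the objects belonging to $\Gamma=\pi\times S$ and $w=1$.

\begin{proposition}\label{prop:tate}
There are a finite group $S$ and $j\in\{0,1\}$ such that $\tH^m(\cN_j(S))\neq0$ for all $m$.
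\end{proposition}

\subsection{Reduction to Proposition~\ref{prop:tate}}

For finite $S$ we have $NK_j(\Z S)=0$ for $j<0$~\cite{FJ}. So $\cN_j(S)=0$ for $j<0$, by Proposition~\ref{prop:N}. Since $L_*^{\langle-\infty\rangle}(\cO(S))=0$, the Rothenberg sequences \cite[\S17]{RanickiK} give
\[
L^h_{n+2}(\cO(S))\cong\tH^{n+1}(\cN_0(S)).
\]
If this group is zero, then $j=1$ in Proposition~\ref{prop:tate}, and $\cK_n=\tH^n(\cN_1(S))\neq0$.

Otherwise we use $S\times\Z$. The Bass-Heller-Swan decomposition is natural on spectra, so it passes to cokernels of assembly maps. It splits $\cN_j(S\times\Z)$ into $\cN_j(S)$, $\cN_{j-1}(S)$ and two summands which the involution interchanges. Therefore $\cO(S)\to\cO(S\times\Z)$ is an isomorphism on the Tate cohomology of $K_j$ for $j\le0$, and hence on $L^h_*$. For $j=1$ we get
\[
\tH^n(\cN_1(S\times\Z))=\tH^n(\cN_1(S))\oplus\tH^{n+1}(\cN_0(S)),
\]
where the shift arises because the involution inverts the generator of $\Z$. The image of $L^h_{n+2}(\cO(S\times\Z))$ lies in the first summand. The second summand is non-zero, so $\cK_n\ne0$.

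\subsection{A criterion}

Put $R=\Z S$. For $x\in NK_j(R)\subseteq K_j(R[t])$ let $x_g\in K_j(R\pi)$ be its image under $t\mapsto g$. It lies in the invariant summand $\cN_j(S)$ of Proposition~\ref{prop:N}, and depends only on the conjugacy class of $g$. Let $x\mapsto x^*$ be the involution which fixes $t$, and let $V_d$ be induced by $t\mapsto t^d$. Since $g^{-1}$ is conjugate to $g^{2^k}$,
\[
\overline{x_g}=(x^*)_{g^{-1}}=(V_{2^k}x^*)_g.
\]
To prove Proposition~\ref{prop:tate} it therefore suffices to find $x$ such that
\begin{enumerate}[(a)]
\item $2x=0$ and $V_{2^k}x^*=x$;
\item the value $x(1)\in K_j(R)$ at $t=1$ has non-zero image under an equivariant homomorphism to an elementary abelian $2$-group with trivial involution.
\end{enumerate}
Indeed, (a) makes $x_g$ a Tate cocycle in all degrees. The augmentation $R\pi\to R$ and (b) show that it is not of the form $y\pm\bar y$.

Let $A$ be a commutative ring which is torsionfree as an abelian group, let $G$ be a group of order $8$, and put $\nu=\sum_{\gamma\in G}\gamma$. Then $A[G]$ is the pullback of the surjections $A\to A/8\leftarrow A[G]/\nu$. We write $\partial$ for the boundary maps in the Mayer-Vietoris sequence of this square \cite[\S\S3 and~6]{Milnor}.

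\subsection{The case $k=0$}

Let $S=G$ be the quaternion group, and let $j=0$. Take $A=\Z[t]$ and $x=\partial(1+4t)$. The unit $1+4t$ of $\Z/8[t]$ has order two, which gives (a). The element $x(1)=\partial(5)=\partial(3)$ is the class of the Swan module $(3,\nu)$. It generates $\widetilde K_0(\Z G)\cong\Z/2$~\cite{Martinet}, which gives (b).

\subsection{The case $k\ge1$}

Put $G=(\Z/2)^3$, $m=2^k+1$, $S=G\times\Z/m$ and $j=1$. We use Dennis-Stein symbols $\langle a,b\rangle\in K_2$, written additively. They are skew symmetric and satisfy \cite[III.5.11]{Weibel}
\[
\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\qquad
\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle,\qquad\langle a,1\rangle=0.
\]

\begin{lemma}\label{lem:c}
In a commutative $\Z/8$-algebra put $c(f)=\langle2f,2\rangle$. Then $c$ is additive, $c(2f)=0$, and $c(h^2)=c(h^4)$ for all $h$.
\end{lemma}

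\begin{proof}
Additivity follows from the first relation, since $8=0$. The same relation gives $\langle2f,2-2f\rangle=2\langle2f,1\rangle=0$ and $\langle2f,2-2f\rangle+\langle2f,2f\rangle=c(f)$. Hence
\[
c(f)=\langle2f,2f\rangle=\langle4f,f\rangle+c(f^2).
\]
Substituting $2f$ for $f$ gives $c(2f)=0$. For $f=h^2$ we have $\langle4h^2,h^2\rangle=2\langle4h^3,h\rangle=\langle8h^3-16h^7,h\rangle=0$.
\end{proof}

For $b\in\Z[\Z/m]$ take $A=\Z[\Z/m][t]$ and put
\[
x=\partial c(b^2t^2)\in NK_1(\Z S).
\]
The involution sends $\langle a,a'\rangle$ to $\pm\langle\bar a,\bar a'\rangle$ and commutes with $\partial$ up to sign. Since $2^k\equiv-1\bmod m$, we have $\bar b\equiv b^{2^k}\bmod2$. Lemma~\ref{lem:c} gives $2x=0$ and
\[
V_{2^k}x^*=\partial c\bigl((bt)^{2^{k+1}}\bigr)=\partial c\bigl((bt)^2\bigr)=x.
\]
This is (a).

For (b), let $\fo=\Z[\zeta_m]$. Its field of fractions is totally imaginary and unramified at $2$. Choose $b$ whose image in $\fo/2$ has trace $1$ over $\F_2$. We use the equivariant homomorphism $K_1(\Z S)\to K_1(\fo[G])\to SK_1(\fo[G])$. The following lemma completes the proof of Proposition~\ref{prop:tate}, and hence of Theorem~\ref{thm:nonvan}.

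\begin{lemma}
The group $SK_1(\fo[G])$ is an elementary abelian $2$-group with trivial involution, and $\partial c(b^2)$ is non-zero in it.
\end{lemma}

\begin{proof}
For each character $\chi\colon G\to\{\pm1\}$ let $I_\chi$ be the ideal generated by $\sum_\gamma\chi(\gamma)\gamma$. The sum of these ideals is direct and has finite index. So $SK_1(\fo[G])$ is generated by the images of the groups $SK_1(\fo[G],I_\chi)$. Each of these is preserved by the involution. It is isomorphic to $SK_1(\fo,8\fo)$ by \cite[Lemma~6.3]{Milnor}, and so has order two by~\cite{BMS}. This proves the first claim.

For each prime $\fp$ above $2$, the quadratic Hilbert symbol $(\,,)_\fp$ induces an isomorphism $\psi_\fp\colon K_2(\fo_\fp/8)\to\{\pm1\}$~\cite{DS}. Let $\psi\colon K_2(\fo/8)\to\{\pm1\}$ be the product of the $\psi_\fp$. Adjoining $\sqrt{1-4f}$ gives an unramified extension at $\fp$, which is non-trivial exactly when $f$ has residue trace $1$. Since $2$ is a uniformizer,
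\[
\psi(c(f))=\prod_\fp(1-4f,2)_\fp=(-1)^{{\rm tr}(f)}.
\]
In particular $\psi(c(b^2))=-1$. By exactness it remains to show that $\psi$ is trivial on the images of $K_2(\fo)$ and $K_2(\fo[G]/\nu)$.

For $K_2(\fo)$ this is Hilbert reciprocity, since there are no real places and all tame symbols vanish.

For the second group, let $u,v$ be units of $\fo_\fp[G]$. If $u=\sum u_\gamma\gamma$, then
\[
\chi(u)=\sum_\gamma u_\gamma-2\sum_{\chi(\gamma)=-1}u_\gamma.
\]
So $\chi\mapsto\chi(u)$ is an affine map from the character group $\F_2^3$ to $(\fo_\fp/4)^\times$. The Hilbert symbol of two units depends only on their classes modulo $4$. Hence $\chi\mapsto(\chi u,\chi v)_\fp$ is a polynomial function $\F_2^3\to\F_2$ of degree at most two, and the sum of its values is zero. That is,
\[
\prod_\chi(\chi u,\chi v)_\fp=1.
\]
The ring $\fo_\fp[G]/\nu$ is local, so its $K_2$ is generated by Steinberg symbols~\cite{DS}, and its units lift to $\fo_\fp[G]$. Thus, for $y\in K_2(\fo[G]/\nu)$ with image $y_0\in K_2(\fo/8)$, we obtain $\psi(y_0)=\prod_{\chi\neq1}\psi(\chi y)$. Each $\chi y$ lies in $K_2(\fo)$, so the product is $1$.
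\end{proof}

\section{Two examples}\label{sec:examples}

\begin{theorem}[Baumslag-Solitar subgroups]
There are closed aspherical PL $4$-manifolds $B_2$ and $B_3$ whose fundamental groups satisfy FJC, contain no Klein bottle group, and do not have orientable cyclic subgroups. The Naive Conjecture fails over $B_2$ and holds over $B_3$.
\end{theorem}

\begin{proof}
We use the reflection trick of Davis~\cite{Davis}, as applied to Baumslag-Solitar groups by Mess~\cite{Mess}. For $d=2,3$ let
\[
H=\langle a,t\mid tat^{-1}=a^{-d}\rangle=\Z[1/d]\rtimes\Z.
\]
Thicken its presentation complex to a compact aspherical PL $4$-manifold $Z$. Choose a flag triangulation of $\partial Z$ without empty squares~\cite{PS}. Let $W$ be the right-angled Coxeter group on its preimage in $\widetilde Z$. The reflection trick gives a closed aspherical PL manifold $B_d$ with $H\subseteq\pi_1(B_d)\subseteq W\rtimes H$. As $a$ is conjugate to $a^{-d}$, the cyclic subgroups are not orientable.

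The finitely generated special subgroups of $W$ are hyperbolic, by Moussong's theorem~\cite{Davis}. For an infinite cyclic $C\subseteq H$, the group $W\rtimes C$ is the directed union of the groups $W_Y\rtimes C$, where $Y$ is a $C$-cocompact full subcomplex. Each of these is an HNN extension of a finitely generated right-angled Coxeter group along special subgroups, and so is a CAT(0)-group \cite[II.11.21]{BH}. Since $H$ is solvable, FJC for $\pi_1(B_d)$ follows from the inheritance properties in \cite[Theorem~2.3]{FLS}.

Suppose that $hgh^{-1}=g^{-2^k}$ in $\pi_1(B_d)$ with $g\neq1$. Assume first that $g\in W$. Let $J(g)$ be the finite non-empty set of generators occurring in a cyclically reduced conjugate of $g$. The image of $h$ in $H$ maps $J(g)$ onto $J(g^{-2^k})\subseteq J(g)$. Since $H$ is torsionfree and permutes the generators freely, this image is trivial. Then $\langle g,h\rangle$ is a torsionfree subgroup of a hyperbolic group, where such a relation is impossible.

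So $g$ has non-trivial image in $H$, and this forces $-2^k$ to be a power of $-d$. That never happens for $k=0$, and never happens for $d=3$. For $d=2$ it happens with $g=a$. Now apply Theorem~\ref{thm:sharp}.
\end{proof}

\end{document}
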